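\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{A short proof of the Alon--Frankl theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Frankl found the largest size of a graph of given order under
upper bounds on both its clique number and its matching number.
We derive their result from Tur\'an's Theorem by a single exchange in a
maximum matching, using neither the Tutte--Berge formula nor
symmetrization.
\end{abstract}

\section{The main result}
Write $e(G)$ for the number of edges of a graph $G$, $\omega(G)$ for the
order of its largest clique, and $\nu(G)$ for the size of its largest
matching. The Tur\'an graph $T(n,k)$ is the complete $k$-partite graph of
order $n$ whose classes, possibly empty, differ in size by at most one.
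Put $t(n,k)=e(T(n,k))$. Tur\'an's Theorem \cite{Tu} states that a graph $G$
of order $n$ with $\omega(G)\le k$ satisfies $e(G)\le t(n,k)$.
Erd\H{o}s and Gallai \cite{EG} solved the analogous problem for the
condition $\nu(G)\le s$, and Alon and Frankl \cite{AF} solved it for the
two conditions together.

To state their result, let $G(n,k,s)$ be obtained by joining every vertex
of $T(s,k-1)$ to every vertex of an independent set of size $n-s$, and put
$g(n,k,s)=e(G(n,k,s))$.

\begin{theo}[Alon and Frankl]
\label{t11}
Let $k\ge 2$, $s\ge 0$ and $n\ge 2s+1$. Among the graphs $G$ of order $n$
with $\omega(G)\le k$ and $\nu(G)\le s$, the largest value of $e(G)$ is
$$
\max\{t(2s+1,k),\ g(n,k,s)\}.
$$
\end{theo}
\noindent
(If $k=1$ there are no edges. If $n\le 2s+1$ the condition on $\nu$ is
vacuous, and the answer is $t(n,k)$.)

The proof in \cite{AF} takes a Tutte--Berge decomposition of an extremal
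graph and transforms the graph, by Zykov symmetrization, a swap of
neighborhoods and a merging of components, until at most one odd component
is nontrivial. It then counts edges in four cases. Fu, Wang and Yang
\cite{FWY} treated the problem independently, using alternating paths and
symmetrization.

The point of this note is that none of this structure is needed. It is
enough to know that many vertices have small degree, a fact which has
nothing to do with cliques. This fact, Lemma \ref{l21} below, is a weak
form of a degree condition of Las Vergnas \cite{LV} (see also \cite{BC} and
\cite[Theorem 3.4.1]{Ba}). We prove it from scratch, by an exchange in the
spirit of P\'osa \cite{Po} and Chv\'atal \cite{Ch}. Erd\H{o}s \cite{Er}
used a lemma of this kind to bound the size of non-Hamiltonian graphs, and
Dawkins and Kirsch \cite{DK,DK2} combined such lemmas with Tur\'an's
Theorem for Hamiltonicity and related properties. The expression
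(\ref{e2}) for $g(n,k,s)$ and the closing convexity argument are adapted
from \cite{AF}.

\section{Proof}

\begin{lemma}
\label{l21}
If $\nu(G)\le s$, then for some integer $d$ with $0\le d\le s$, at most
$2s+1-d$ vertices of $G$ have degree greater than $d$.
\end{lemma}

\begin{proof}
If $G$ has at most $2s+1$ vertices take $d=0$. Otherwise every matching
leaves at least two vertices uncovered. Among the matchings of maximum
size, choose $M$ so that the sum of the degrees of the uncovered vertices
is as large as possible. Let $v$ and $u$ be two uncovered vertices of
largest and second largest degree, respectively, and put $d=\deg u$.

As $M$ is maximum, it covers all neighbors of $u$ and of $v$. Let $S$
consist of the $d$ vertices that $M$ matches to the neighbors of $u$.
Given $y\in S$, let $xy$ be its edge in $M$. Replacing $xy$ by $xu$ gives a
maximum matching which covers $u$ instead of $y$. Therefore
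\begin{itemize}
\item[(i)] $y$ is not adjacent to $v$, since otherwise $yv$ could be added
to the new matching;
\item[(ii)] $\deg y\le d$, by the choice of $M$.
\end{itemize}
At most $2s-d$ vertices are covered by $M$ and lie outside $S$. By (i) they
include all neighbors of $v$, so $d\le\deg v\le 2s-d$, that is, $d\le s$.
By (ii) and the choice of $u$, they include all vertices of degree greater
than $d$, except possibly $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t11}]
The lower bound is given by $G(n,k,s)$, and by $T(2s+1,k)$ together with
$n-2s-1$ isolated vertices. Both graphs are $k$-colorable, and neither has
$s+1$ disjoint edges.

For the upper bound, let $G$ be as in the theorem and take $d$ from the
lemma. If $2s+1-d\le m\le n$, some set of $m$ vertices contains all
vertices of degree greater than $d$. Applying Tur\'an's Theorem to this
set, and counting the other edges at their ends outside it, we get
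\begin{equation}
\label{e1}
e(G)\le t(m,k)+d(n-m).
\end{equation}

Put $q=s+\lfloor s/(k-1)\rfloor+1$, so that $s+1\le q\le 2s+1$. Each class
of $T(s,k-1)$ has $q-s-1$ or $q-s$ vertices. Hence deleting $n-q$ vertices
of the independent set in the definition of $G(n,k,s)$ leaves $T(q,k)$, and
\begin{equation}
\label{e2}
g(n,k,s)=t(q,k)+s(n-q).
\end{equation}

\noindent
{\bf Case 1:}\, $2s+1-d\le q$. Take $m=q$ in (\ref{e1}). Since $d\le s$,
(\ref{e2}) gives $e(G)\le g(n,k,s)$.
\vspace{0.2cm}

\noindent
{\bf Case 2:}\, $2s+1-d>q$. Take $m=2s+1-d$ in (\ref{e1}). Then
$q<m\le 2s+1$ and $e(G)\le f(m)$, where
$$
f(x)=t(x,k)+(2s+1-x)(n-x).
$$
Both summands are convex functions of the integer $x\ge 0$: the first
because $t(x+1,k)-t(x,k)=x-\lfloor x/k\rfloor$ is nondecreasing, and the
second because it is a monic quadratic. Thus
$e(G)\le\max\{f(2s+1),f(q)\}$. Finally, $f(2s+1)=t(2s+1,k)$, while
$f(q)\le g(n,k,s)$ by (\ref{e2}), as $2s+1-q\le s$.
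\end{proof}

\section{Extension}
Since the proof never modifies $G$, it applies to other forbidden subgraphs
as well. Let $H$ be a graph of chromatic number $k+1\ge 3$ which is
color-critical, meaning that it becomes $k$-colorable when a suitable edge
is removed. Simonovits \cite{Si} proved that there is an $m_0(H)$ such
that, for all $m\ge m_0(H)$, an $H$-free graph of order $m$ has at most
$t(m,k)$ edges. Alon and Frankl \cite[Proposition 3.1]{AF} deduced that
$g(n,k,s)$ is the largest size of an $H$-free graph of order $n$ with
matching number at most $s$, provided that $s$ is large and $n$ is large in
terms of $s$. Gerbner \cite{Ge} extended this to all non-bipartite
forbidden graphs, again for large $n$. For color-critical graphs the
argument above covers the whole range of $n$.

\begin{prop}
\label{p31}
Let $H$ be color-critical with chromatic number $k+1\ge 3$, let
$s\ge m_0(H)$ and let $n\ge 2s+1$. Among the $H$-free graphs $G$ of order
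$n$ with $\nu(G)\le s$, the largest value of $e(G)$ is
$\max\{t(2s+1,k),\ g(n,k,s)\}$.
\end{prop}

\begin{proof}
The two constructions in Section 2 are $k$-colorable, so they do not
contain $H$. In the upper bound the condition $\omega(G)\le k$ was used
only to obtain (\ref{e1}), by applying Tur\'an's Theorem to an induced
subgraph of order $m$. Every admissible $m$ satisfies
$m\ge 2s+1-d>s\ge m_0(H)$, so the theorem of Simonovits gives (\ref{e1})
for $H$-free graphs. The rest of the proof is unchanged.
\end{proof}

\end{document}
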